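\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,a4wide}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1\right\rceil}

\begin{document}

\title[Survival of invariant polygons]{Survival of invariant polygons\\ in a family of discretised rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice map $(x,y)\mapsto(\lfloor\lambda x\rfloor-y,x)$ is a planar rotation with round-off. As $\lambda\to0$ its orbits follow polygons, which form classes indexed by the sums of two squares $e$. Reeve-Black and Vivaldi computed the density of the symmetric orbits that close after one revolution, under a coprimality condition which only a zero-density set of classes satisfies. We remove this condition, and show that in every class their formula holds up to a relative error $O(e^{-1/10})$. Hence a positive fraction of the polygons survives the round-off in all but finitely many classes. We also bound the density from below by the twist of the integrable flow, and exhibit a class in which the density has no limit, so that an error term is unavoidable.
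\end{abstract}

\maketitle

\section{Introduction}

When an integrable area-preserving map is forced onto a lattice, the perturbation is discontinuous, and Kolmogorov-Arnold-Moser theory does not apply. One may still ask how many invariant curves leave a trace in the discrete system, in the form of an orbit that follows the curve once and then closes. The answer tends to depend on arithmetic.

We study this question for the invertible maps
\begin{equation}\label{eq:Map}
F:\Z^2\to\Z^2\qquad (x,y)\mapsto(\fl{\lambda x}-y,\,x)\qquad |\lambda|<2,
\end{equation}
which discretise the rotation by the angle $\arccos(\lambda/2)$. All their orbits are conjectured to be periodic. Apart from $\lambda=0,\pm1$, this is known for eight quadratic irrational parameters \cite{LHV,ABPS}. For a general parameter, Akiyama and Peth\H{o} \cite{AP} used time-reversal symmetry to obtain infinitely many periodic orbits.

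Reeve-Black and Vivaldi \cite{RV1} discovered that the limit $\lambda\to0^+$ is near-integrable. The rescaled orbits approach the level sets of a piecewise affine Hamiltonian. These are convex polygons, grouped into classes, one for each sum of two squares $e$. A polygon survives if it is shadowed by a \textit{minimal orbit}, one that closes after a single revolution. The main theorem of \cite{RV1} states that the density of symmetric minimal orbits in the class $e$ tends to
\begin{equation}\label{eq:Formula}
\frac{1}{(2\lfloor\sqrt{e/2}\rfloor+1)(2\lfloor\sqrt e\rfloor+1)},
\end{equation}
provided that the class satisfies a coprimality condition. For large $e$ the condition forces one of the two factors in \eqref{eq:Formula} to be prime, so it excludes almost all classes. For the excluded classes, \cite{RV1} reports small numerical deviations from \eqref{eq:Formula}, and leaves open whether the density is positive. The restriction is also present in the thesis \cite{RB}. The sequel \cite{RV2} treats large $e$, analytically for the integrable flow and numerically for $F$. We know of no later result on this density.

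Our main result (theorem \ref{thm:A}) is that \eqref{eq:Formula} is asymptotically correct with no condition on $e$, the relative error being $O(e^{-1/10})$. It follows that the total number of symmetric minimal orbits grows logarithmically with the amplitude (corollary \ref{cor:Count}). Theorem \ref{thm:B} is an explicit lower bound for the density, which applies to small classes too. Theorem \ref{thm:C} shows that for $e=101$ the density does not converge as $\lambda\to0$.

The proof represents the passage through an octant as a product of discretised shears, one for each vertex of the polygon. The vertices whose modulus is a large prime behave exactly like independent random perturbations. This observation develops the use of coprime moduli in \cite[section 7]{RV1}. The remaining vertices, which are the great majority, may be strongly correlated. We control them through two properties that are insensitive to correlations: the shears are bijections, and they nearly preserve monotone sets.

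The paper is organised as follows. Section \ref{sec:Limit} collects what we need from \cite{RV1}, and the theorems are stated in section \ref{sec:Main}. In section \ref{sec:Shears} we construct the shears, and in section \ref{sec:Primes} we extract a Markov chain from them. The proofs are completed in section \ref{sec:Proofs}.

Some questions remain. We have not computed the constant in theorem \ref{thm:A}, and positivity of the density is left undecided for a finite set of classes. We always let $\lambda\to0$ with $e$ fixed, and we do not estimate the number of non-symmetric minimal orbits.

\section{The integrable limit and the return map}\label{sec:Limit}

Throughout, $\lambda$ is positive. Constants implied by $O$ and $\asymp$ are absolute, while those implied by $O_e$ may depend on $e$.

\subsection{Polygon classes}
Let $P$ be the piecewise affine function which interpolates $x\mapsto x^2$ at the integers, and let $\cP(x,y)=P(x)+P(y)$. Let $\cE$ be the set of sums of two squares, and let $e'$ denote the successor of $e$ in $\cE$. The \textbf{polygon class} $e$ consists of the level sets of $\cP$ with value in $(e,e')$. We write
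$$
a=\lfloor\sqrt{e/2}\rfloor\qquad b=\lfloor\sqrt e\rfloor\qquad M=2a+1\qquad N=2b+1.
$$
The \textbf{box} $(m,n)$ is the square $[m,m+1)\times[n,n+1)$, in column $m$ and row $n$. A point $z\in\Z^2$ is said to lie in a box if $\lambda z$ does.

Going clockwise from the diagonal to the $x$-axis, all polygons of the class visit the same boxes $(m_j,n_j)$, $0\le j\le b$, from $(a,a)$ to $(b,0)$. The $j$th \textbf{step}, from box $j-1$ to box $j$, is either a \textbf{row change}, which lowers $n$ by one, or a \textbf{column change}, which raises $m$ by one. We let
$$
A_j=2m_j+1\qquad B_j=2n_j+1\qquad \bw_j=(B_j,-A_j),
$$
so that $B_j\le M\le A_j\le N$. The \textbf{modulus} of the $j$th step is $A_j$ for a row change, and $B_j$ for a column change.

For $a<m\le b$, the column $m$ is entered in the row
$$
n(m)=\lfloor\sqrt{e-m^2}\rfloor\le a.
$$
If $a<m<b$, it contains $r(m)=n(m)-n(m+1)$ row changes, and
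\begin{equation}\label{eq:r}
1\le r(m)\le a.
\end{equation}
Indeed $n=n(m+1)$ is less than $m$, whence $m^2+(n+1)^2\le(m+1)^2+n^2\le e$.

\subsection{Symmetric minimal orbits}
An orbit of $F$ is \textbf{symmetric} if it is invariant under $(x,y)\mapsto(y,x)$. In \cite{RV1} the dynamics is reduced to the first-return map $\Phi$ of a thin strip along the positive diagonal, and the \textbf{minimal orbits} are those of the fixed points of $\Phi$. To the class $e$ there corresponds a \textbf{regular domain} $\tilde X^e$ in that strip. We use the following facts, valid for fixed $e$ and all small $\lambda$. (We state them on the unscaled lattice.)

\begin{enumerate}
\item[(F1)] $\tilde X^e$ consists of the points $(x,y)$ of the box $(a,a)$ such that $-M\le x-y<M$ and $\cP(\lambda x,\lambda y)$ lies in a certain subinterval of $(e,e')$, of length $e'-e-O_e(\lambda)$ \cite[section 5]{RV1}.
\item[(F2)] Along the orbit of a point of $\tilde X^e$, up to its first return, $\cP(\lambda z)$ varies by $O_e(\lambda)$. If $z\ne0$ and $F^4(z)$ lie in the same box $(m,n)$ met by such an orbit, then $F^4(z)=z+(2n+1,-2m-1)$ \cite[lemma 4 and section 4]{RV1}.
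\item[(F3)] A point $(x,y)\in\tilde X^e$ is a symmetric fixed point of $\Phi$ if and only if $x\equiv y\pmod M$, and the points $(x',y')$ at which its $F^4$-orbit traverses the box $(b,0)$ satisfy $2y'\equiv b\pmod N$ \cite[lemma 13]{RV1}.
\end{enumerate}
We denote by $\delta(e,\lambda)$ the fraction of the points of $\tilde X^e$ which are symmetric fixed points of $\Phi$.

\section{Statement of the main theorems}\label{sec:Main}

Consider the set formed by $M$, $N$ and the moduli of the steps. Theorem B of \cite{RV1} states that $\delta(e,\lambda)\to1/(MN)$ if $M$ or $N$ is coprime to all other elements of this set. We dispense with that hypothesis.

\begin{maintheorem}\label{thm:A}
There is an absolute constant $C$ such that, for every positive $e\in\cE$,
$$
\limsup_{\lambda\to0}\,\bigl|MN\,\delta(e,\lambda)-1\bigr|\le C e^{-1/10}.
$$
In particular, $\liminf_{\lambda\to0}\delta(e,\lambda)>0$ for all but finitely many $e$.
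\end{maintheorem}

To compare the two statements, note that by \eqref{eq:r} every odd number strictly between $M$ and $N$ is a modulus. Let $e$ be large, so that $N/M$ is close to $\sqrt2$. If $M$ is composite, with least prime factor $p$, then $M+2p$ is such a modulus. If $N$ is composite, the same applies to $N-2p$. So the hypothesis of \cite{RV1} requires $M$ or $N$ to be prime. This happens for $O(x/\log x)$ integers $e\le x$, whereas by Landau's theorem $\cE$ has $\asymp x/\sqrt{\log x}$ elements up to $x$.

With all classes available, we can add up their contributions.

\begin{corollary}\label{cor:Count}
For positive $E\in\cE$, let $\mathcal N(E,\lambda)$ be the number of symmetric fixed points of $\Phi$ in $\bigcup_{e<E}\tilde X^e$. Then
$$
\limsup_{\lambda\to0}\,\Bigl|\lambda\,\mathcal N(E,\lambda)-\frac{\log E}{2\sqrt2}\Bigr|=O(1).
$$
\end{corollary}

The next bound has no unspecified constants.

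\begin{maintheorem}\label{thm:B}
For every $e\in\cE$,
$$
\liminf_{\lambda\to0}\delta(e,\lambda)\ge\Theta(e):=\frac1{M^2}-4\sum_{m=a+1}^{b}\frac{1}{(4m^2-1)(2n(m)+1)}.
$$
\end{maintheorem}

By \cite[section 2]{RV2}, $4\Theta(e)$ is the derivative of the period of the flow of $\cP$ with respect to the value of $\cP$. Thus a positive fraction of polygons survives in every class in which the period increases. An example is $e=116$, where $M=15$ and $N=21$ are not coprime.

Finally, the right-hand side in theorem \ref{thm:A} cannot be replaced by zero.

\begin{maintheorem}\label{thm:C}
The density $\delta(101,\lambda)$ has no limit as $\lambda\to0$. More precisely, let $L\to\infty$ through the multiples of $323$ which are congruent to $0$, $1$ or $2$ modulo $9$. Then
$$
\delta(101,1/L)\to\frac1{315}\Bigl(1+\frac{\epsilon}{20995}\Bigr),
$$
with $\epsilon=0$, $-1$ or $1$, respectively. Here $315=MN$.
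\end{maintheorem}

\section{The strip map as a product of shears}\label{sec:Shears}

The strip map of \cite{RV1} carries an orbit from one vertex to the next. It takes a simple form in doubled coordinates. Let
$$
D=\{(\xi,\eta)\in\Z^2:\xi\equiv\eta\ (\mathrm{mod}\ 2)\}\qquad S_j=D/\Z\bw_j\qquad c_n=\fl{n/\lambda}+\ce{n/\lambda}.
$$
For $1\le j\le b$ we define a bijection $T_j$ of $D$ by
\begin{equation}\label{eq:T}
T_j(\xi,\eta)=\begin{cases}
\bigl(\xi+2\fl{(\eta-c_n)/A_j},\ \eta\bigr)&\text{if step $j$ leaves the row $n$,}\\[2pt]
\bigl(\xi,\ \eta-2\fl{(\xi-c_m)/B_j}\bigr)&\text{if step $j$ enters the column $m$.}
\end{cases}
\end{equation}
Since $T_j(z+\bw_{j-1})=T_j(z)+\bw_j$, it induces a bijection $S_{j-1}\to S_j$.

Let $\eta_j(u)$ be the second coordinate of $T_j\cdots T_1(u,u)$, and let
$$
U=\{u\in\Z:\eta_b(u)\equiv b\ (\mathrm{mod}\ N)\}.
$$
The product of $N$ and all the moduli is a period of $U$. We define $d(e,\lambda)$ to be the density of $U$ divided by $M$.

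\begin{proposition}\label{prop:Reduction}
For every $e\in\cE$ we have $\delta(e,\lambda)=d(e,\lambda)+O_e(\lambda)$.
\end{proposition}

\begin{proof}
In the box $(a,a)$, the function $\cP(\lambda x,\lambda y)$ is affine in $u=x+y$, with slope $\lambda M$. By (F1), $u$ runs over an interval of integers, each value being taken at $M$ points of $\tilde X^e$, and
\begin{equation}\label{eq:Size}
\#\tilde X^e=(e'-e)/\lambda+O_e(1).
\end{equation}
Exactly one of these $M$ points has $x\equiv y\pmod M$. It has the form $z=(x,x)$ or $z=(x,x+M)$, and in both cases $2z=(u,u)$ in $S_0$.

On $\Z^2$ the function $\cP$ takes no value in $(e,e')$. By (F2), after discarding $O_e(1)$ values of $u$, we may assume that the orbits stay within the class, at a distance greater than $10N$ from $\lambda^{-1}\Z^2$. Under $F^4$ they then visit the boxes $0,\dots,b$ in order. While $z$ remains in box $j$, the class of $2z$ in $S_j$ is constant. We claim that at the $j$th step this class is transformed by $T_j$. The proposition then follows from (F3) and the periodicity of $U$.

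From \eqref{eq:Map} we have $F^4(x,y)=(x_2,y_2)$, where
$$
y_1=y-\fl{\lambda x}\qquad x_1=x+\ce{\lambda y_1}\qquad y_2=y_1-\ce{\lambda x_1}\qquad x_2=x_1+\fl{\lambda y_2}.
$$
Note also that for $k\in\Z$, the numbers $k-n/\lambda$ and $2k-c_n$ have the same sign. Let $z=(x,y)$ be the last point of the orbit in box $j-1$, which we call $(m,n)$, and let $A=2m+1$, $B=2n+1$.

At a row change, $F^4(z)=(x+\epsilon,y)+\bw_j$, where $\epsilon=\ce{\lambda(y-m)}-n\in\{0,1\}$. We have $\epsilon=1$ precisely when $y-m>n/\lambda$, that is, when $2y-c_n\ge A$. Moreover $y\ge n/\lambda>y-A$ gives $0\le2y-c_n<2A$. So $\epsilon=\fl{(2y-c_n)/A}$, as required.

At a column change, let $(x',y')=z+\bw_{j-1}$. Then $F^4(z)=(x',y'-\epsilon)$, where $\epsilon=\ce{\lambda(x'-n)}-(m+1)\in\{0,1\}$, and $x'\ge(m+1)/\lambda>x'-B$. The same reasoning gives $\epsilon=\fl{(2x'-c_{m+1})/B}$.
\end{proof}

We define the \textbf{energy} $h_j:S_j\to\Z$ by
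$$
h_j(\xi,\eta)=(A_j\xi+B_j\eta)/2.
$$
It is a bijection whenever $\gcd(A_j,B_j)=1$. Writing $k\bmod A$ for the least non-negative residue, we obtain from \eqref{eq:T}
\begin{equation}\label{eq:Kick}
h_j(T_j(\xi,\eta))-h_{j-1}(\xi,\eta)=\begin{cases}
-c_n-\bigl((\eta-c_n)\bmod A_j\bigr)&\text{at a row change,}\\[2pt]
\phantom{-}c_m+\bigl((\xi-c_m)\bmod B_j\bigr)&\text{at a column change.}
\end{cases}
\end{equation}
So the change of energy over $g$ given steps lies in a fixed interval of length at most $gN$. This length never exceeds $N^2$.

Our problem is to connect the two sets
$$
\Gamma_0=\{(u,u):u\in\Z\}\subset S_0\qquad\Gamma_1=\{(\xi,b):\xi\equiv b\ (\mathrm{mod}\ 2)\}\subset S_b,
$$
because $u\in U$ precisely when the image of $(u,u)$ in $S_b$ lies in $\Gamma_1$. The energy maps $\Gamma_0$ and $\Gamma_1$ bijectively onto arithmetic progressions, of difference $M$ and $N$ respectively.

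\section{Prime columns and a Markov chain}\label{sec:Primes}

In this section we assume that $N\le2M$, and we fix primes
$$
M<p_1<\dots<p_t<N,\qquad t\ge4.
$$
The $i$th \textbf{prime column} is the column $m$ with $2m+1=p_i$. In its boxes $B_j<p_i=A_j$, so we may identify $S_j$ with $\Z$ by means of the energy.

Suppose that this column contains $r$ row changes. They do not alter $\eta$, so by \eqref{eq:Kick} their total effect on the energy depends only on $\eta$ modulo $p_i$, and is congruent to $-r\eta$. In the first box of the column we have $2h\equiv B_j\eta\pmod{p_i}$, and $p_i\nmid r$ by \eqref{eq:r}. Therefore the passage from the first box to the last has the form
$$
h\mapsto h+\kappa_i(h\bmod p_i),\qquad\kappa_i:\Z/p_i\Z\to\Z\ \text{ injective}.
$$
Let $K_i$ be the image of $\kappa_i$. It has $p_i$ elements and diameter less than $rp_i$. If $r=1$, it consists of consecutive integers.

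Let $W_i:\Z\to\Z$ be the bijection leading from the last box of the $i$th prime column to the first box of the next one. Let $\Sigma_0\subset\Z$ be the image of $\Gamma_0$ in the first box of the first prime column, and let $\Sigma_1\subset\Z$ be the preimage of $\Gamma_1$ in the last box of the last prime column.

\begin{lemma}\label{lem:q}
There is a positive integer $q$, coprime to $p_1\cdots p_t$, such that $W_i(h+q)=W_i(h)+q$ for all $i$, and the sets $\Sigma_0$, $\Sigma_1$ are $q$-periodic, with densities $1/M$, $1/N$. The elements of $\Sigma_0$ which are carried into $\Sigma_1$ have density $d(e,\lambda)$.
\end{lemma}

\begin{proof}
Let $q$ be the square of the product of the odd numbers up to $N$, other than $p_1,\dots,p_t$. As $3p_i>N$, no $p_i$ divides $q$. On $S_j$ let $\tau$ be the translation by $(0,2q/B_j)$. It raises the energy by $q$, and it commutes with the column changes. Outside the prime columns $A_jB_j$ divides $q$, so that $\tau$ is also the translation by $(2q/A_j,0)$, and it commutes with the row changes there. This proves the statement on $W_i$.

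On $S_0$ the map $\tau$ is the translation by $(q/M,q/M)$, and on $S_b$ it is the translation by $(2q/N,0)$. So $\Gamma_0$ and $\Gamma_1$ consist of $q/M$ and $q/N$ orbits of $\tau$, which correspond to distinct residue classes modulo $q$ in $\Sigma_0$ and $\Sigma_1$. Finally, the image of $(u,u)$ in $\Sigma_0$ differs from $Mu$ by a bounded amount, so the image of $U$ has density $d(e,\lambda)$.
\end{proof}

Now let $k_1,\dots,k_t$ be independent random variables, with $k_i$ uniform on $K_i$. Starting from an integer, we add $k_1$, apply $W_1$, add $k_2$, and so on, until we have added $k_t$. Let $\cK(h,h')$ be the transition probabilities of this chain with its first and last additions omitted. The kernel $\cK$ is doubly stochastic and invariant under translation by $q$, and each $\cK(h,\cdot)$ is supported in an interval of length $N^2$. We write $\cK f(h)=\sum_{h'}\cK(h,h')f(h')$, and $\langle f\rangle$ for the mean of a periodic function. The two omitted additions are recorded by the $q$-periodic functions
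$$
\rho_0(h)=M\Pr(h-k_1\in\Sigma_0)\qquad\rho_1(h)=N\Pr(h+k_t\in\Sigma_1),
$$
both of mean $1$.

\begin{proposition}\label{prop:Markov}
We have $MN\,d(e,\lambda)=\langle\rho_0\cdot\cK\rho_1\rangle$. Consequently
\begin{equation}\label{eq:Bound}
|MN\,d(e,\lambda)-1|\le\langle|\rho_0-1|\rangle\,\sup\cK\rho_1.
\end{equation}
\end{proposition}

\begin{proof}
Fix $h\in\Sigma_0$ and values $k_i\in K_i$. Let $h^{(i)}$ be the position of the chain started at $h$, just before $k_i$ is added. By lemma \ref{lem:q}, the true orbit of $h+qs$ receives the increments $k_1,\dots,k_t$ in the prime columns if and only if
$$
\kappa_i\bigl((h^{(i)}+qs)\bmod p_i\bigr)=k_i\qquad i=1,\dots,t.
$$
By the Chinese remainder theorem, this singles out one class of $s$ modulo $p_1\cdots p_t$. For such $s$, the end-points of the orbit and of the chain differ by $qs$, so both or neither lie in $\Sigma_1$. Thus the fraction of $s$ for which $h+qs$ is carried into $\Sigma_1$ is the probability that the chain leads from $h$ to $\Sigma_1$. Averaging over $h$ modulo $q$ gives the identity. The inequality follows from $\langle\cK\rho_1\rangle=\langle\rho_1\rangle=1$.
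\end{proof}

The next estimate uses no information on the bijections $W_i$. Its proof combines Nash's method for the decay of heat kernels \cite{Nash} with the level-set argument of Hal\'asz \cite{Halasz}. We need the Raikov--Macbeath inequality \cite{Macbeath}: non-empty compact sets $\Omega,\Omega'\subset\R/\Z$ satisfy $|\Omega+\Omega'|\ge\min(1,|\Omega|+|\Omega'|)$, where $|\cdot|$ is Lebesgue measure.

\begin{lemma}\label{lem:Kernel}
For all $h,h'$ we have $\cK(h,h')=O\bigl(1/(M\sqrt t)\bigr)$.
\end{lemma}

\begin{proof}
Let $\mu$ be the uniform distribution on one of the sets $K_i$, and let $k,k'$ be independent with law $\mu$. For $\omega\in\R/\Z$ and $0<\varepsilon\le1/2$, define
$$
\varphi(\omega)=1-|\hat\mu(\omega)|^2=2\,\mathbb E\sin^2\bigl(\pi\omega(k-k')\bigr)\qquad\Omega(\varepsilon)=\{\omega:\varphi(\omega)\le\varepsilon^2\}.
$$
By Parseval's identity $\int|\hat\mu|^2\le1/M$, so $|\Omega(1/2)|\le4/(3M)<1$. By Minkowski's inequality $\sqrt\varphi$ is subadditive, so the sum of $\fl{1/(2\varepsilon)}\ge1/(4\varepsilon)$ copies of $\Omega(\varepsilon)$ lies in $\Omega(1/2)$. The Raikov--Macbeath inequality now gives $|\Omega(\varepsilon)|\le6\varepsilon/M$.

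Let $f$ be a probability distribution on $\Z$ with $\alpha=\|f\|_2^2\le1/M$, and let $\alpha'=\|\mu*f\|_2^2$. Taking $\varepsilon=\alpha M/12$ and using $|\hat f|\le1$, we find
$$
\alpha-\alpha'=\int|\hat f|^2\varphi\ge\varepsilon^2\bigl(\alpha-|\Omega(\varepsilon)|\bigr)\ge\frac{\alpha^3M^2}{288},
$$
and hence $(\alpha')^{-2}-\alpha^{-2}\ge2(\alpha-\alpha')/\alpha^3\ge M^2/144$.

Starting from a point mass, one addition achieves $\alpha\le1/M$, and bijections do not change $\alpha$. So after $s\ge1$ additions we have $\alpha\le12/(M\sqrt s)$. The same holds for the transposed chain, built from the $-K_i$ and the $W_i^{-1}$. Now $\cK(h,h')$ is the scalar product of the distributions obtained by running the chain from $h$, and the transposed chain from $h'$, to the midpoint. Each involves at least $\fl{(t-2)/2}$ additions, and the Cauchy--Schwarz inequality gives the result.
\end{proof}

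\section{Staircases and proof of the main theorems}\label{sec:Proofs}

It remains to describe $\Sigma_0$ and $\Sigma_1$. For this we let the shears act on $D$ itself. A \textbf{staircase} is a sequence of points of $\Z^2$ along which the first coordinate is non-decreasing and the second is strictly increasing. The \textbf{width} and \textbf{height} of a finite staircase are the total increments of these two coordinates.

\begin{lemma}\label{lem:Stair}
Let $(\xi_i,\eta_i)$, $1\le i\le l$, be a staircase, and let $k:\Z\to\Z$ be non-decreasing.
\begin{enumerate}
\item[(i)] Its image under $(\xi,\eta)\mapsto(\xi+2k(\eta),\eta)$ is a staircase of the same height, whose width is larger by $2(k(\eta_l)-k(\eta_1))$.
\item[(ii)] Its image under $(\xi,\eta)\mapsto(\xi,\eta-2k(\xi))$ becomes a staircase, of no greater width or height, after the deletion of at most $2(k(\xi_l)-k(\xi_1))$ points.
\end{enumerate}
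\end{lemma}

\begin{proof}
Part (i) is immediate. For (ii), let $\eta_i'=\eta_i-2k(\xi_i)$. We keep the \textbf{records}, namely the indices $i$ for which $\eta_i'$ exceeds all earlier values. They form a staircase starting at $i=1$, and $\eta'_i-\eta'_1\le\eta_i-\eta_1$. Let $\Delta_i=\max_{j\le i}\eta_j'-\eta_i'\ge0$. If $i>1$ is kept, then $\Delta_i=0\le\Delta_{i-1}$. If it is deleted, then
$$
\Delta_i-\Delta_{i-1}=\eta'_{i-1}-\eta'_i\le2(k(\xi_i)-k(\xi_{i-1}))-1.
$$
Summing over $i$, and using $\Delta_1=0\le\Delta_l$, we obtain the bound.
\end{proof}

The next two lemmas retain the setting of section \ref{sec:Primes}.

\begin{lemma}\label{lem:Diagonal}
Suppose that the first prime column contains a single row change, and that its first box is reached after $g\le N/8$ steps. Then $\langle|\rho_0-1|\rangle=O(g/N)$.
\end{lemma}

\begin{proof}
We divide the points $(u,u)$ into blocks of $N$ consecutive ones. Each block is a staircase of width and height less than $N$. We apply $T_1,\dots,T_g$ to it, deleting points as in lemma \ref{lem:Stair}. All the moduli involved are at least $M-2g\ge N/4$. The height stays below $N$, so each row change adds $O(1)$ to the width. Hence the width stays $O(N)$, and each column change deletes $O(1)$ points. In all, $O(g)$ points of the block are lost.

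Two points of a staircase in $D$ differ by $(\xi,\eta)$, where either $\xi,\eta\ge1$, or $\xi=0$ and $\eta\ge2$. So the energies $h_g$ of the remaining points of a block differ by at least $B_g$. We also delete the first $2g$ points of each original block. By \eqref{eq:Kick}, energies from different blocks then differ by at least $(2g+1)M-gN\ge M\ge B_g$.

We have found a subset of $\Sigma_0$ of lower density $(1-O(g/N))/M$, whose elements are at least $B_g$ apart. Since $K_1$ consists of $p_1>B_g$ consecutive integers, and $B_g\ge M-2g$, the set $\Sigma_0+K_1$ has density $1-O(g/N)$. On this set $\rho_0\ge M/p_1\ge M/(M+2g)$. As $\langle\rho_0\rangle=1$, we conclude that
$$
\langle|\rho_0-1|\rangle=2\langle\max(1-\rho_0,0)\rangle=O(g/N).
$$
\end{proof}

\begin{lemma}\label{lem:Axis}
Suppose that the last prime column contains $r$ row changes, and that $V$ steps follow its last box. Then $\sup\cK\rho_1=O(r+V/\sqrt t)$.
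\end{lemma}

\begin{proof}
We divide the points $(\xi,b)$ of $\Gamma_1$ into blocks of $N$ consecutive ones, and pull them back through the last $V$ steps. After interchanging the coordinates, each block is a staircase of width $0$ and height less than $2N$. The inverse of a column change is now of type (i) in lemma \ref{lem:Stair}, and the inverse of a row change is of type (ii).

The height stays below $2N$, so a column change of modulus $B$ adds at most $4N/B+2$ to the width. For $m<b$ we have $2n(m)+1\ge\sqrt{e-m^2}\ge\sqrt{b(b-m)}$, and therefore
$$
\sum_{m=a+1}^b\frac1{2n(m)+1}\le1+\sum_{i=1}^b\frac1{\sqrt{bi}}\le3.
$$
So the width stays $O(N)$. The row changes have moduli at least $N/2$, so each of them deletes $O(1)$ points, and $O(V)$ points of the block are lost in all. Along the remaining points, $\xi$ increases by at least $2$ each time, because the shears preserve parity, and $\eta$ does not decrease. Their energies are thus at least $p_t$ apart.

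Write $\Sigma_1=\Sigma'\cup\Sigma''$, where $\Sigma''$ comes from the deleted points, and split $\rho_1=\rho'+\rho''$ accordingly. In $S_b$ the energies of the blocks occupy consecutive intervals of length $N^2$. By \eqref{eq:Kick}, any interval of length $2N^2$ meets the preimages of only $O(1)$ blocks. It follows that $h+K_t$, whose diameter is less than $rp_t\le N^2$, contains $O(r)$ points of $\Sigma'$. Hence $\rho'=O(r)$, and so $\cK\rho'=O(r)$. It also follows that the sum of $\rho''$ over an interval of length $N^2$ is $O(NV)$. By lemma \ref{lem:Kernel}, $\cK\rho''=O(V/\sqrt t)$.
\end{proof}

To choose the primes we use the theorem of Baker, Harman and Pintz, in the quantitative form given at the end of \cite{BHP}: with $\theta=0.525$, there is $c>0$ such that
\begin{equation}\label{eq:BHP}
\pi(x+x^\theta)-\pi(x)\ge c\,x^\theta/\log x\qquad\text{for all large }x.
\end{equation}

\begin{proof}[Proof of theorem \ref{thm:A}]
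By enlarging $C$ we may assume that $e$ is large. Then $N\asymp\sqrt e$, and $N/M$ is close to $\sqrt2$.

Let $J=\lceil M^\theta\rceil$. On $[a,a+J+1]$ the function $\sqrt{e-x^2}$ has slope $-1+O(J/N)$, so
$$
\sum_{m=a+1}^{a+J}(r(m)-1)=n(a+1)-n(a+J+1)-J=O(1+J^2/N)=O(N^{2\theta-1}).
$$
By \eqref{eq:r}, this bounds the number of these columns with $r(m)\ne1$. By \eqref{eq:BHP}, the interval $(M,M+M^\theta]$ contains more primes than that. So it contains a prime $p_1$ whose column has a single row change. This column is reached after $g=O(N^\theta)$ steps.

By \eqref{eq:BHP} again, there is a prime $p_t=2m+1$ with $N^\theta\le N-p_t\le2N^\theta$. Then $e-(m+1)^2\asymp N^{1+\theta}$, and the quantities in lemma \ref{lem:Axis} satisfy
$$
V=b-m+n(m+1)=O(N^{(1+\theta)/2})\qquad r\le1+\frac{m+1}{\sqrt{e-(m+1)^2}}=O(N^{(1-\theta)/2}).
$$
We let $p_1,\dots,p_t$ be all the primes from the first of these to the second. By the prime number theorem, $t\asymp N/\log N$. Inserting lemmas \ref{lem:Diagonal} and \ref{lem:Axis} into \eqref{eq:Bound}, we obtain, uniformly in $\lambda$,
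$$
MN\,d(e,\lambda)-1=O\Bigl(N^{\theta-1}\bigl(N^{(1-\theta)/2}+N^{\theta/2}\sqrt{\log N}\bigr)\Bigr)=O\bigl(N^{3\theta/2-1}\sqrt{\log N}\bigr).
$$
Since $3\theta/2-1=-0.2125<-1/5$, this is $O(e^{-1/10})$. The theorem follows from proposition \ref{prop:Reduction}.
\end{proof}

The value of $\theta$ affects only the exponent: \eqref{eq:BHP} with any $\theta<2/3$ would give a power saving.

\begin{proof}[Proof of corollary \ref{cor:Count}]
By \eqref{eq:Size}, $\lambda\,\mathcal N(E,\lambda)=\sum_{e<E}(e'-e)\,\delta(e,\lambda)+o(1)$ as $\lambda\to0$. For $e>0$ we have $MN=2\sqrt2\,e+O(\sqrt e)$ and $e'-e=O(\sqrt e)$. By theorem \ref{thm:A}, for small $\lambda$ the corresponding term of the sum is
$$
\int_e^{e'}\frac{1+O(x^{-1/10})}{2\sqrt2\,x}\,dx.
$$
The term $e=0$ is at most $1$, and the result follows by summation.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:B}]
We may assume that $\Theta(e)>0$. Fix $\lambda$. Up to a bounded error, $T_j\cdots T_1(u,u)$ is equal to $u\,(X_j,Y_j)$, where $(X_j,Y_j)$ is obtained from $(1,1)$ by omitting the floors and the constants in \eqref{eq:T}. By \eqref{eq:Kick}, $A_jX_j+B_jY_j=2M$ for all $j$. A row change preserves $Y_j/A_j$. At a column change $Y_j=Y_{j-1}-2X_{j-1}/B_j$, and so
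$$
\frac{Y_j}{A_j}-\frac{Y_{j-1}}{A_{j-1}}=-\frac{4M}{A_{j-1}A_jB_j}.
$$
Thus $Y_j/A_j$ decreases from $1/M$ to $Y_b/N=M\Theta(e)$, and all the $Y_j$ are positive.

We claim that, for each $j$, the image of $\{(u,u):u\ge0\}$ under $T_j\cdots T_1$ contains a staircase whose second coordinates fill a half-line of integers. This is true for $j=0$, and it is preserved by a row change. After a column change, the second coordinate increases by at most $1$ from each point of the old staircase to the next. It also tends to $+\infty$, because $Y_j>0$. So its record values fill a half-line, and the records form the required staircase.

It follows that every large integer $\eta$ is equal to $\eta_b(u)$ for some $u$, which lies within a bounded distance of $\eta/Y_b$. Counting the integers $\eta\equiv b\pmod N$, we see that $U$ has density at least $Y_b/N$. Hence $d(e,\lambda)\ge\Theta(e)$, and we apply proposition \ref{prop:Reduction}.
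\end{proof}

\begin{proof}[Proof of theorem \ref{thm:C}]
For $e=101$ we have $M=15$, $N=21$, and the boxes are
$$
(7,7),\,(7,6),\,(8,6),\,(8,5),\,(8,4),\,(9,4),\,(9,3),\,(9,2),\,(9,1),\,(10,1),\,(10,0).
$$
The constants $c_n=2nL$ are divisible by $323=17\cdot19$. Write $u=c_7+\sigma+15v$, with $0\le\sigma<15$. By \eqref{eq:Kick}, the energies along the orbit of $(u,u)$ satisfy
\begin{align*}
h_1&=14(c_7+\sigma)+225v, & h_2&=h_1+c_8+\alpha,\\
h_4&=h_2-c_6-c_5-2\beta, & h_8&=h_5-c_4-c_3-c_2-3\gamma.
\end{align*}
Here the integers $\alpha\in[0,13)$, $\beta\in[0,17)$ and $\gamma\in[0,19)$ are bijective functions of $h_1\bmod13$, $h_2\bmod17$ and $h_5\bmod19$, respectively. In box $4$ we have $2h_4=17\xi+9\eta$, so $\xi\equiv-2h_4\pmod9$. Hence $h_5-h_4$ depends only on $h_4\bmod9$, and $h_5\equiv h_4+\xi\equiv-h_4\pmod9$. Combining these relations gives
\begin{equation}\label{eq:h8}
2h_8\equiv Z-2L\pmod 9,\qquad Z=-\sigma-2\alpha+4\beta+3\gamma.
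\end{equation}
The number $225$ is divisible by $9$ and coprime to $7\cdot13\cdot17\cdot19$. Varying $v$ as we varied $s$ in the proof of proposition \ref{prop:Markov}, we find that $\sigma,\alpha,\beta,\gamma$ and $h_8\bmod7$ are independent and uniformly distributed.

In $S_8$, where $\bw_8=(3,-19)$, we choose the representative with $\xi=c_{10}+i$, $i\in\{0,1,2\}$. The last two shears do not change its second coordinate, and $2h_8=19\xi+3\eta$. So $u\in U$ if and only if
$$
2h_8\equiv19(20L+i)+30\pmod{63}\qquad\text{for some }i\in\{0,1,2\}.
$$
By \eqref{eq:h8}, the condition modulo $9$ says that $Z$ lies in $R=4L+\{3,4,5\}+9\Z$, and it determines $i$. The condition modulo $7$ then holds with probability $1/7$. With $f=\mathbf 1_R-1/3$, we obtain
$$
d(101,1/L)=\frac1{15\cdot7}\Bigl(\frac13+\frac{\epsilon}{15\cdot13\cdot17\cdot19}\Bigr)=\frac1{315}\Bigl(1+\frac\epsilon{20995}\Bigr),\qquad\epsilon=\sum_{\sigma,\alpha,\beta,\gamma}f(Z).
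$$

The sum of $f(Z)$ over nine consecutive values of any one variable is zero. (For $\gamma$, this is because $R$ contains one class modulo $9$ in each class modulo $3$.) We may therefore restrict $\alpha$ to $\{0,1,2,3\}$ and $\gamma$ to $\{0\}$. We may also replace the ranges of $\sigma$ and $\beta$ by $\{15,16,17\}$ and $\{17\}$, each replacement changing the sign. The twelve remaining values of $Z$ are congruent to $\{6,7,8\}-\{0,2,4,6\}$ modulo $9$. They cover the residues $2,4,6$ twice and the others once, so
$$
\epsilon=f(2)+f(4)+f(6).
$$
For $L\equiv0,1,2\pmod9$, the set $R$ reduces to $\{3,4,5\}$, $\{7,8,0\}$, $\{2,3,4\}$, giving $\epsilon=0,-1,1$. Proposition \ref{prop:Reduction} completes the proof.
\end{proof}

\end{document}
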